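\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ta}{\boldsymbol{\tau}}

\title{The normal force and the geometry of the Painlev\'e paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid rod slipping on a sufficiently rough plane can reach a state from which its equations of motion have no solution. Cheesman, Hogan and Kristiansen classified the $3D$ dynamics near the G\'enot--Brogliato manifold, where such states meet those at which the rod lifts off. There are three generic phase portraits and a separatrix when the rod is rising, and five portraits and no lift-off when it is falling. We give a short proof of their theorem. The normal force satisfies an exact Riccati equation, and the classification follows from the signs of its roots and one inequality. The same equation carries the conclusions from the linearisation to the full system.
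\end{abstract}

\noindent\textbf{AMS subject classifications.} 37N15, 70E18, 70F40

\section{Introduction}

Rigid body mechanics with Coulomb friction does not always determine a motion. When friction is large, a slipping body may have several possible continuations, or none, as Painlev\'e \cite{P} observed. The second alternative is called \emph{inconsistency}.

For a rod in $2D$, G\'enot and Brogliato \cite{GB} showed that slipping can lead to inconsistency only through states at which two functions, $p$ and $b$, vanish together. They studied these states by rescaling time so that they become equilibria. The analysis has since been extended to general planar systems \cite{CV,NVC,V}, and the set $p=b=0$ is known as the \emph{G\'enot--Brogliato} (or \emph{GB}) \emph{manifold}.

The rod in $3D$ was studied by Zhao \emph{et al.}\ \cite{Z}, and Champneys and V\'arkonyi \cite{CV} found that it can slip directly into inconsistency. Cheesman, Hogan and Kristiansen explained this by classifying the dynamics near the GB manifold \cite[Theorem 4.2]{CHK}. Their proof, the only one known to us, factorises a $6\times6$ Jacobian to obtain a $2\times2$ matrix $K$. It then computes the eigenvectors of $K$, expands $\det K$ as a polynomial in the trace, and applies Descartes' rule of signs. It treats the linearised system, and states without examples that every portrait occurs.

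Can the classification be seen without these calculations? We show that it can. In vector form, two differentiations give exact equations for $p$ and $b$, with coefficients built from just three scalars. The normal force $-b/p$ then satisfies a Riccati equation, and the portraits can be read from its roots.

We take the model and the $(p,b)$-plane from \cite{CHK}, together with the idea of using the signs of the off-diagonal entries of $K$. The relation between the diagonal entries that gives instability is also implicit there. The change of time goes back to \cite{GB}, and the link between eigenvectors and limiting values of the normal force is used in $2D$ in \cite{NVC}. The Riccati equation for the slope of a planar linear system is classical, as is the shooting argument that we use for the separatrix.

Section~\ref{sec:model} sets up the equations of motion, and section~\ref{sec:constraint} derives the equations for $p$ and $b$. The theorem is stated and proved in section~\ref{sec:slip}.

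\section{The Painlev\'e problem in $3D$}\label{sec:model}

A slender rigid rod slips with one tip on a horizontal plane, with coefficient of friction $\mu$. We choose units in which its mass, the distance from the tip to its centre of mass, and gravity all equal $1$. Its transverse moment of inertia is $1/\alpha$, and we put $\gamma=1+\alpha$.

Let $\kk=(0,0,1)$, let $\rr$ be the position of the tip, and let
\[
\ee=(-\cos\theta\sin\psi,\ \cos\theta\cos\psi,\ \sin\theta),\qquad 0<\theta<\pi/2,
\]
point from the tip to the centre of mass. The tip has velocity $\dot\rr=\eta\ta$, where $\eta>0$ and $\ta=(\cos\beta,\sin\beta,0)$. Write $\nn=(-\sin\beta,\cos\beta,0)$, $\varphi=\beta-\psi$, $\Theta=\dot\theta$ and $\Psi=\dot\psi$. Then
\[
\ee\cdot\ta=\cos\theta\sin\varphi,\qquad \ee\cdot\nn=\cos\theta\cos\varphi,\qquad |\dot\ee|^2=\Theta^2+\Psi^2\cos^2\theta .
\]

The contact force is $N\ff$, where $N$ is the normal force and $\ff=\kk-\mu\ta$. Put $\kappa=\ee\cdot\ff=\sin\theta-\mu\cos\theta\sin\varphi$. The force and torque balances are $\ddot\rr+\ddot\ee=N\ff-\kk$ and $\ee\times\ddot\ee=-\alpha N\,\ee\times\ff$. Since $\ee\cdot\ddot\ee=-|\dot\ee|^2$, they give
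\begin{align}
\ddot\ee&=-\alpha N(\ff-\kappa\ee)-|\dot\ee|^2\ee,\label{eq:e}\\
\ddot\rr&=\gamma N\ff-\kk+\big(|\dot\ee|^2-\alpha\kappa N\big)\ee.\label{eq:r}
\end{align}
In components, these are the equations of \cite[section 2]{CHK}, where $N$ is called $F_z$.

\section{Constraint-based approach}\label{sec:constraint}

\subsection{Slipping, lift-off and inconsistency}

By \eqref{eq:r}, the vertical acceleration of the tip is $pN+b$, where
\begin{equation}\label{eq:pb}
p=\gamma-\alpha\kappa\sin\theta,\qquad b=|\dot\ee|^2\sin\theta-1 .
\end{equation}
The \emph{slipping} region is $S=\{p>0>b\}$, the fourth quadrant of the $(p,b)$-plane. There the vertical acceleration vanishes, so $N=-b/p>0$. An orbit \emph{lifts off} if it leaves $S$ through $b=0<p$, where $N=0$. It \emph{reaches inconsistency} if it leaves through $p=0>b$, where $N=\infty$. These two boundaries meet in the GB manifold $G=\{p=b=0\}$. As $p=0$ forces $\sin\varphi<0$, we take $\varphi\in(-\pi,0)$.

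The time derivative of the state $x=(\eta,\varphi,\psi,\Psi,\theta,\Theta)$ is affine in $N$, with smooth coefficients. So in the new time $s$, with $dt=\eta p\,ds$, we have a smooth system $x'=X(x)$ for which every point of $G$ is an equilibrium. Orbits in $S$ and their directions are unchanged.

\subsection{Equations for $p$ and $b$}

Define
\begin{equation}\label{eq:ahw}
a=\alpha\mu\cos^2\theta\cos^2\varphi,\qquad h=\eta\Theta\cot\theta,\qquad w=\alpha\eta\sin\theta\;\dot\ee\cdot\ff .
\end{equation}
The vertical component of \eqref{eq:r} gives $(|\dot\ee|^2-\alpha\kappa N)\sin\theta=1-\gamma N$. Its component along $\nn$ therefore gives $\eta\dot\beta=(1-\gamma N)\cot\theta\cos\varphi$. Also, from $\dot\ff=-\mu\dot\beta\nn$ and \eqref{eq:e},
\[
\dot\kappa=\dot\ee\cdot\ff-\mu\dot\beta\cos\theta\cos\varphi,\qquad
\frac{d}{dt}|\dot\ee|^2=-2\alpha N\,\dot\ee\cdot\ff .
\]
Differentiating \eqref{eq:pb}, we get
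\[
\eta\dot p=a(1-\gamma N)-(\gamma-p)h-w,\qquad \eta\dot b=(1+b)h-2wN .
\]
Multiplication by $p$ yields the exact equations
\begin{equation}\label{eq:K}
\begin{pmatrix}p\\ b\end{pmatrix}'=K(x)\begin{pmatrix}p\\ b\end{pmatrix},\qquad
K=\begin{pmatrix}a-(\gamma-p)h-w&\gamma a\\ (1+b)h&2w\end{pmatrix}.
\end{equation}

Let $x_0\in G$ have $\varphi\ne-\pi/2$ and $\Theta\neq0$. Then $a>0$. The map $y=(p,b)$ has rank two at $x_0$, because $\partial_\varphi p\ne0$, $\partial_\varphi b=0$ and $\partial_\Theta b\ne0$. Differentiating \eqref{eq:K} at $x_0$ gives $Dy\,DX=K\,Dy$. So $K(x_0)$ is the linearisation transverse to $G$, and its eigenvalues are eigenvalues of $DX(x_0)$.

The \emph{phase portrait} at $x_0$ is that of $y'=K(x_0)y$. It is \emph{generic} if the eigenvalues are distinct and nonzero. As in \cite{CHK}, portraits are distinguished by their type and by the quadrants containing the eigenvectors, which we normalise to have $p=1$.

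\section{Slipping dynamics near the GB manifold}\label{sec:slip}

By \eqref{eq:K}, the normal force $N=-b/p$ satisfies the Riccati equation
\begin{equation}\label{eq:q}
N'=q(N):=K_{12}N^2+(K_{22}-K_{11})N-K_{21}.
\end{equation}
At a point of $G$ with $\varphi\neq-\pi/2$,
\[
q(0)=-h,\qquad q(\infty)=+\infty .
\]
The eigenvectors of $K$ are the vectors $(1,-N)$ with $q(N)=0$, and the corresponding eigenvalues are $K_{11}-K_{12}N$. When the roots are real, we write them as $N_1\le N_2$. Thus $N_2$ belongs to the smaller eigenvalue $\lambda_-$, and positive roots give eigenvectors in the fourth quadrant.

The coefficients of $q$ vary along an orbit. The following lemma allows us to freeze them.

\begin{lemma}\label{lem}
Let $U$ be a neighbourhood of $x_0\in G$, where $\varphi\ne-\pi/2$. Let $J\subset[0,\infty]$ be a closed interval on which $q$, with coefficients evaluated at $x_0$, has no zero. Then on every slipping orbit that starts close enough to $x_0$ with $N\in J$, the force $N$ reaches an end of $J$ in finite time, before the orbit leaves $U$. This is the upper end if $q>0$ on $J$, and the lower end if $q<0$.
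\end{lemma}

\begin{proof}
The angle $\sigma=\arctan N\in[0,\pi/2]$ satisfies $\sigma'=q(N)/(1+N^2)$, which is continuous up to $N=\infty$. By compactness, there are $\delta>0$ and a neighbourhood $V\subset U$ of $x_0$ such that $\sigma'$ keeps the sign of $q$, with $|\sigma'|\ge\delta$, for $x\in V$ and $N\in J$. Since $x_0$ is an equilibrium, orbits starting close enough to it stay in $V$ for $0\le s\le\pi/(2\delta)$, which is long enough to cross $J$. They cannot meet $G$ meanwhile, since $G$ consists of equilibria.
\end{proof}

We can now state the result of \cite[Theorem 4.2]{CHK}, with its local assertions made precise. The portraits are those of \cite[Figures 14 and 15]{CHK}. As there, a separatrix is a set of orbits that locally separates orbits with different outcomes.

\begin{theorem}\label{thm}
Let $x_0\in G$ have $\varphi\ne-\pi/2$, and let $U$ be a sufficiently small open neighbourhood of $x_0$.
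\begin{enumerate}
\item For $\Theta>0$ there are three generic portraits: a stable node, a saddle and an unstable node. In each, the eigenvector of $\lambda_-$ lies in the fourth quadrant and the other lies in the first.

The slipping orbits that reach inconsistency in $U$ and those that lift off in $U$ fill two disjoint nonempty open sets. The remaining slipping orbits form a separatrix $\Sigma$ between them, which is tangent to the eigenvector of $\lambda_-$ at every point of $G\cap U$.

\item For $\Theta<0$ there are five generic portraits:
\begin{itemize}
\item[(i)] a saddle or an unstable node, with both eigenvectors in the fourth quadrant;
\item[(ii)] a saddle or an unstable node, with both eigenvectors in the first quadrant;
\item[(iii)] an unstable focus.
\end{itemize}
No orbit lifts off in $U$, and $G$ is unstable.

In case (i), given $\varepsilon>0$, a slipping orbit that starts close enough to $x_0$ reaches inconsistency in $U$ if initially $N\ge N_2+\varepsilon$. It remains slipping for as long as it stays in $U$ if initially $N\le N_2-\varepsilon$. In cases (ii) and (iii), every slipping orbit that starts close enough to $x_0$ reaches inconsistency in $U$.
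\end{enumerate}
All eight portraits occur at every $(\theta,\varphi)$ with $p=0$ and $\varphi\ne-\pi/2$.
\end{theorem}

\begin{proof}
Take $U$ so small that $a>0$ and $h$ has the sign of $\Theta(x_0)$ throughout $U$. By \eqref{eq:K}, on the two boundaries of $S$ in $U$ we have
\begin{equation}\label{eq:walls}
p'=\gamma ab<0\quad\text{on }p=0>b,\qquad b'=hp\quad\text{on }b=0<p .
\end{equation}

\emph{1. The case $\Theta>0$.} Here $q(0)<0$, so $N_1<0<N_2$. This locates the eigenvectors. The eigenvalues are real and distinct, and their signs leave the three stated portraits.

Let $I$ and $L$ be the sets of points of $S\cap U$ whose orbits reach inconsistency and lift off, respectively, before leaving $U$. They are disjoint, and they are open because the crossings \eqref{eq:walls} are transverse. So every path in $S\cap U$ from $L$ to $I$ meets $\Sigma=(S\cap U)\setminus(I\cup L)$.

At any $x_1\in G\cap U$, we have $q<0$ on $[0,N_2)$ and $q>0$ on $(N_2,\infty]$. By Lemma~\ref{lem}, for each $\varepsilon>0$, slipping states close enough to $x_1$ belong to $L$ if $N\le N_2-\varepsilon$, and to $I$ if $N\ge N_2+\varepsilon$. Hence $I$, $L$ and $\Sigma$ all accumulate at $x_1$, and $-b/p\to N_2(x_1)$ as $x\to x_1$ in $\Sigma$. This is the stated tangency.

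\smallskip
\emph{2. The case $\Theta<0$.} Here $q(0)>0$, so the roots are both positive, both negative, or not real. To control the eigenvalues, put $\rho=(a+\gamma|h|)/2>0$. At $x_0$ we have $K_{11}=2\rho-w$, $K_{22}=2w$ and $-K_{12}K_{21}=a\gamma|h|\le\rho^2$. If $w\ge0$, the trace of $K$ is at least $2\rho$. If $w<0$, the characteristic polynomial of $K$ takes at $\rho$ the value
\[
-(\rho-w)(\rho-2w)+a\gamma|h|<0 .
\]
Either way, some eigenvalue has real part at least $\rho$. This excludes stable nodes, stable foci and centres, and leaves the five stated portraits.

By the unstable manifold theorem \cite[Chapter IX]{H}, an equilibrium having an eigenvalue with positive real part is the limit, as $s\to-\infty$, of a nonconstant orbit. Such an orbit lies off $G$, so $G$ is unstable. Lift-off is excluded by \eqref{eq:walls}, since $h<0$.

The assertions about inconsistency are Lemma~\ref{lem}, with $J=[N_2+\varepsilon,\infty]$ in case (i) and $J=[0,\infty]$ otherwise. Finally, in case (i), fix $c\in(N_1,N_2)$ and shrink $U$ so that $q(c)<0$ throughout $U$. An orbit with $0<N\le c$ then keeps these bounds, and so keeps slipping, while it is in $U$. Orbits starting close enough to $x_0$ with $c<N\le N_2-\varepsilon$ reach $N=c$, by Lemma~\ref{lem}.

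\smallskip
\emph{3. Every portrait occurs.} Fix $(\theta,\varphi)$ as in the statement. The condition $b=0$ fixes only $|\dot\ee|$, and $\eta>0$ is free, so $(\eta\Theta,\eta\Psi)$ can be any nonzero vector. By \eqref{eq:ahw}, $(h,w)$ is a linear function of this vector. It is invertible, because $h=\eta\Theta\cot\theta$ and the coefficient of $\eta\Psi$ in $w$ is $\alpha\mu\sin\theta\cos\theta\cos\varphi\ne0$. So $(u,v)=(\gamma h,w)/a$ takes every nonzero value, and $u$ has the sign of $\Theta$. In the variables $(p/\gamma,b)$ and the time $as$, the matrix $K(x_0)$ becomes
\begin{equation}\label{eq:normal}
\begin{pmatrix}1-u-v&1\\ u&2v\end{pmatrix},
\end{equation}
and the sum of the roots of $q$ has the sign of $1-u-3v$. The following choices give all eight portraits.
\[
\begin{array}{c|c|c|c|l}
(u,v)&\text{trace}&\det&1-u-3v&\text{portrait}\\ \hline
(5,-2)&-6&3&2&\text{stable node}\\
(1,0)&0&-1&0&\text{saddle}\\
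(1/6,1/3)&7/6&1/6&-1/6&\text{unstable node}\\ \hline
(-1,-1)&1&-5&5&\text{(i) saddle}\\
(-2,0)&3&2&3&\text{(i) unstable node}\\
(-1,3)&5&-5&-7&\text{(ii) saddle}\\
(-1,2)&4&1&-4&\text{(ii) unstable node}\\
(-1,1)&3&3&-1&\text{(iii) unstable focus}
\end{array}
\]
The nongeneric portraits are confined to the two curves in the $(u,v)$-plane on which the determinant or the discriminant of \eqref{eq:normal} vanishes.
\end{proof}

We also recover \cite[Corollary 4.3]{CHK}.

\begin{corollary}
If $\mu>\mu_{\mathrm P}:=2\sqrt\gamma/\alpha$, then all slipping orbits starting in some nonempty open set reach inconsistency in finite time $t$.
\end{corollary}

\begin{proof}
The function $p=\cos^2\theta\,(\tan^2\theta+\alpha\mu\sin\varphi\tan\theta+\gamma)$ vanishes when $\tan\theta=\sqrt\gamma$ and $\sin\varphi=-\mu_{\mathrm P}/\mu\ne-1$. Apply Theorem~\ref{thm} there with $\Theta>0$. On each orbit in $I$, the time $t=\int\eta p\,ds$ is finite because the interval of $s$ is finite.
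\end{proof}

\begin{remark}
The set $\Sigma$ agrees with the description of the separatrix by invariant manifolds in \cite[Figure 14]{CHK}. Suppose first that $\lambda_-<0$. By the tangency, on $\Sigma$ near $x_0$ the rate $p'/p=K_{11}-K_{12}N$ is close to $\lambda_-$, and $|x'|=O(p)$. An orbit in $\Sigma$ starting near $x_0$ therefore has length $O(p(0))$, and converges to some $x_1\in G$ at the exponential rate $\lambda_-(x_1)$. Conversely, a slipping orbit that converges to $G$ within $U$ lies in $\Sigma$. So near $x_0$, the set $\Sigma$ is the slipping half of the (strong) stable manifold of $G$.

If $\lambda_->0$, take any weak unstable manifold, that is, a locally invariant hypersurface through $G$ tangent to the eigenvector of $\lambda_-$. On its slipping half, $N$ stays close to $N_2$. That half therefore lies in $\Sigma$ when $U$ is small.
\end{remark}

\section{Conclusion}

We have derived the slipping dynamics near the GB manifold from the Riccati equation \eqref{eq:q} for the normal force. When the rod is rising, the equation has exactly one positive root. This root repels, and it divides the orbits on which the force falls to zero from those on which it blows up. When the rod is falling, the force cannot reach zero, and some eigenvalue has real part at least $(a+\gamma|h|)/2$.

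The form \eqref{eq:normal} shows that the portrait depends on the state and the parameters only through the two numbers $u$ and $v$. As in \cite{CHK}, the theorem does not cover $\Theta=0$ or $\varphi=-\pi/2$, nor the motion after inconsistency has been reached.

\end{document}
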